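\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\up}{^{\uparrow}}\newcommand{\dn}{^{\downarrow}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{~\hfill$\Box$\medskip}

\title{Cross-intersecting subfamilies of levels of hereditary families with small bases}
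\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Families $\cA_1,\dots,\cA_k$ are \emph{cross-$t$-intersecting} if sets taken from any two of them share at least $t$ elements. Let $\cH$ be a hereditary family whose maximal sets have at least $n$ elements, and let each $\cA_i$ lie in a union of levels of $\cH$ consisting of sets of size at most $r$. Borg showed that, for $n$ large in terms of $r$ and $t$, the sum of sizes is bounded by that of $k$ largest $t$-stars or by the size of one whole union of levels. We prove this for $n\ge\max\{t+1,C\}(r-t+1)$, where $C$ is an absolute constant. The condition is best possible for $t\ge C-1$, and is within a constant factor of best possible for every $t$. In particular, Borg's conjectured extension of the Frankl--Wilson form of the Erd\H os--Ko--Rado Theorem to hereditary families holds for all but finitely many $t$. For $t=1$, we obtain the conclusion of the Holroyd--Talbot Conjecture when $n\ge(2+\sqrt2)r$. For two uniform families, we obtain the optimal condition on $n$ for every $t$, and this proves a conjecture of Kamat in full.
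\end{abstract}

\section{Introduction}

We begin by fixing our terminology, most of which is that of \cite{BorgSum}.

Families consist of subsets of a finite set $V$. We write $[a,b]$ for $\{a,a+1,\dots,b\}$ and $[b]$ for $[1,b]$. A \emph{base} of a family $\cF$ is an inclusion-maximal member, and $\mu(\cF)$ is the minimum size of a base. The \emph{level} $\cF^{(r)}$ consists of the members of size $r$, the family $\cF^{(\le r)}$ of those of size at most $r$, and $\cF\st T$ of those containing $T$. We write $\cF\dn$ for the family of subsets of members of $\cF$, and $\cF\up$ for the family of their supersets in $V$. If $\cF=\cF\dn$, then $\cF$ is \emph{hereditary}.

Let $t\ge1$. Two sets \emph{$t$-intersect} if they share at least $t$ elements. A family is \emph{$t$-intersecting} if any two of its members, distinct or not, $t$-intersect. If $|T|=t$, then $\cF\st T$ is a \emph{$t$-star} of $\cF$, and $L(\cF)$ denotes the size of a largest $t$-star. The family $\cF$ has the \emph{$t$-star property} if some largest $t$-intersecting subfamily is a $t$-star, and the \emph{strict $t$-star property} if all of them are. Families $\cA_1,\dots,\cA_k$ are \emph{cross-$t$-intersecting} if each member of $\cA_i$ $t$-intersects each member of $\cA_j$ whenever $i\ne j$. We omit $t$ from these terms when $t=1$.

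Erd\H os, Ko and Rado \cite{EKR} proved that $\binom{[n]}{r}$ has the $t$-star property when $n$ is large. By the work of Frankl \cite{F} and Wilson \cite{W}, for $t<r<n$ this happens exactly when $n\ge(t+1)(r-t+1)$. Borg proposed that the same threshold governs all hereditary families.

\begin{conj}[\cite{Borg}]\label{conj}
Let $1\le t\le r$ and $\emptyset\ne I\subseteq[t,r]$, and let $\cH$ be hereditary with $\mu(\cH)\ge(t+1)(r-t+1)$. Then $\bigcup_{s\in I}\cH^{(s)}$ has the $t$-star property. It has the strict $t$-star property if $\mu(\cH)>(t+1)(r-t+1)$ or $I\ne\{r\}$.
\end{conj}

The Holroyd--Talbot Conjecture \cite{HT} is the first assertion for $t=1$, $I=\{r\}$ and $\cH$ the family of independent sets of a graph. Borg \cite{Borg} verified Conjecture~\ref{conj} for $\mu(\cH)\ge(r-t)\binom{3r-2t-1}{t+1}+r$. For a single level, Kupavskii \cite{Kup} showed that it suffices to have
\[\mu(\cH)\ge2^{13}r\log_2(2r)\quad\mbox{and}\quad\mu(\cH)\ge2^{19}\,tr\log_2^2(\mu(\cH)/r).\]
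A theorem of Wen and Lv on spread families \cite[Theorem~1.2]{WL}, which sharpens one of Kupavskii, covers a single level when $\mu(\cH)\ge2er(r-t)+t$. The non-uniform counterpart for $t=1$, Chv\'atal's conjecture, was recently proved by Chang, Liu and Liu \cite{CLL}, and Ellis, Filmus and Friedgut \cite{EFF} then gave a short spectral proof.

The problem of maximizing the sum of sizes of $k$ cross-$t$-intersecting subfamilies of $\binom{[n]}{r}$ was solved by Hilton \cite{H} for $t=1$ and by Wang and Zhang \cite{WZ} in general. Borg \cite[Theorems~2.1 and~2.4]{BorgSum} treated unions of $(\le r)$-levels of any hereditary family $\cH$ with
\begin{equation}\label{old}
\mu(\cH)\ge(r-t+1)\binom{\max\{2r,\ \frac12(r-t)(r-t+5)+t-1\}}{t+1}+r.
\end{equation}
For large $k$, this problem contains the problem in Conjecture~\ref{conj}, so the best condition one can hope for is $\mu(\cH)\ge(t+1)(r-t+1)$. We reach this condition for all sufficiently large $t$, with no restriction on $r$ or $k$.

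\section{Results}

The first subsection concerns an arbitrary number of families, and the second concerns two families.

\subsection{The maximum sum}

Our main result replaces (\ref{old}) in the most general sum theorem of \cite{BorgSum}.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds. Let $1\le t\le r$ and $k\ge2$, and let $\cH$ be a hereditary family with
\[\mu(\cH)\ge\max\{t+1,C\}(r-t+1).\]
For $i\in[k]$, let $\emptyset\ne I_i\subseteq[t,r]$ and $\cA_i\subseteq\cF_i:=\bigcup_{s\in I_i}\cH^{(s)}$. If $\cA_1,\dots,\cA_k$ are cross-$t$-intersecting, then
\[\sum_{i=1}^k|\cA_i|\le\max\Big\{\sum_{i=1}^kL(\cF_i),\ |\cF_1|,\dots,|\cF_k|\Big\}.\]
Equality is possible only in the following cases:\\
(i) for some $t$-set $T$, $\cA_i=\cF_i\st T$ for all $i$;\\
(ii) for some $j$, $\cA_j=\cF_j$ and the other families are empty;\\
(iii) $\mu(\cH)=(t+1)(r-t+1)$ and, for some $(t+2)$-set $Y$, we have $I_i=\{r\}$ and $\cA_i=\{A\in\cH^{(r)}\colon|A\cap Y|\ge t+1\}$ for all $i$.
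\end{theorem}

If $\cF_1=\dots=\cF_k$, then the bound is attained by (i) or (ii).

\begin{theorem}\label{ekr}
Conjecture~\ref{conj} is true for all $t\ge C-1$. For $t<C-1$, its conclusions hold if $\mu(\cH)\ge C(r-t+1)$.
\end{theorem}
\pf Let $\cF:=\bigcup_{s\in I}\cH^{(s)}$. Apply Theorem~\ref{main} to $k>|\cF|$ copies of a largest $t$-intersecting subfamily of $\cF$.\epf

\begin{remark}\emph{By the result of Frankl and Wilson, the bound in Theorem~\ref{main} fails for $\cH=2^{[n]}$ and large $k$ when $t<r<n<(t+1)(r-t+1)$. Thus, our condition is optimal for $t\ge C-1$. For smaller $t$, it removes the logarithmic factors of \cite{Kup}, but we do not reach the conjectured threshold; in particular, the Holroyd--Talbot Conjecture remains open. The value of $C$ given by our proof is very large, and we do not compute it.}
\end{remark}

For $t=1$, a separate argument gives small explicit constants.

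\begin{theorem}\label{one}
Let $t=1$, let $\cH$ be hereditary, let $\emptyset\ne I\subseteq[r]$, and let $\cF:=\bigcup_{s\in I}\cH^{(s)}$.\\
(i) If $\mu(\cH)\ge(2+\sqrt2)r$, then $\cF$ has the strict star property.\\
(ii) If $\mu(\cH)\ge9r/2$ and $\cA_1,\dots,\cA_k\subseteq\cF$ are cross-intersecting, then $\sum_{i=1}^k|\cA_i|\le\max\{kL(\cF),|\cF|\}$.
\end{theorem}

\subsection{Two families}

For two uniform families we have the optimal condition for every $t$. The families may even lie in different hereditary families.

\begin{theorem}\label{two}
Let $1\le t\le\min\{r,s\}$, and let $\cH$ and $\cG$ be hereditary with $n:=\min\{\mu(\cH),\mu(\cG)\}\ge r+s-t+1$. If $\cA\subseteq\cH^{(r)}$ and $\cB\subseteq\cG^{(s)}$ are cross-$t$-intersecting, then
\[\frac{|\cA|}{|\cH^{(r)}|}+\frac{|\cB|}{|\cG^{(s)}|}\le1.\]
If $n>r+s-t+1$, then equality holds only if $\cA$ or $\cB$ is empty.
\end{theorem}

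The inequality fails for $\cH=\cG=2^{[r+s-t]}$. Taking $\cG=\cH$, $s=r$ and $t=1$, we obtain $|\cA|+|\cB|\le|\cH^{(r)}|$ whenever $\mu(\cH)\ge2r$. Kamat \cite{Kamat} conjectured this for the independent sets of a graph. Borg \cite[Conjecture~2.8]{BorgSum} conjectured it for all hereditary families, together with the statement on equality.

More generally, $\cG=\cH$ gives $|\cA|+|\cB|\le\max\{|\cH^{(r)}|,|\cH^{(s)}|\}$. This is \cite[Conjecture~1.9]{BorgNon}, except that the bound there is $|\cH^{(s)}|$ for $r\le s$. The maximum is needed, as is shown by $t=r=2$, $s=3$, $\cH=2^{[4]}$ and $\cB=\emptyset$.

\section{Intersection lemmas}\label{sec3}

This section and the next prepare the proof of Theorem~\ref{main}. The plan is that of the spread approximation method of Kupavskii and Zakharov \cite{KZ}: we approximate a $t$-intersecting family by a $t$-intersecting family of small sets. That method relies on the spread lemma of \cite{ALWZ}, which costs a factor $\log r$. We use Lemmas~\ref{spectral}, \ref{pair} and~\ref{exist} in its place.

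A \emph{$p$-random set} contains each element of $V$ independently with probability $p$. Let $\alpha(\cF)$ be the probability that a $\frac12$-random set belongs to $\cF\up$. We use Harris's inequality \cite{Harris} in the following form: conditioning a $p$-random set on a decreasing event does not increase the expectation of an increasing function.

Our key lemma uses the operator and the eigenvectors from the proof of Chv\'atal's conjecture in \cite{EFF}, which builds on \cite{CLL}. We add a rotation that isolates the entries joining levels at least $t$ apart. Expressing $t$-intersection as an order of vanishing is an idea of Friedgut \cite{Fri}.

\begin{lemma}\label{spectral}
If $\cR$ is a non-empty $t$-intersecting family, then there is a set $T$ with $|T|\ge t$ and
\[|\cR|\le648^{|T|}\,\alpha(\cR)\,|\cR\dn\st T|.\]
\end{lemma}
\pf We work with complex vectors indexed by the subsets of $V$. Let $N:=|V|$. The vectors $\chi_W(S):=2^{-N/2}(-1)^{|S\setminus W|}$, $W\subseteq V$, form an orthonormal basis. Let $P$ be the orthogonal projection onto the span of $\{\chi_W\colon W\in\cR\up\}$. Its entries have the form $P(S,S')=h(S\triangle S')$ with $h$ real, and $\sum_Uh(U)^2=P(\emptyset,\emptyset)=\alpha(\cR)$.

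For $A\in\cR$, let $v_A$ be the indicator vector of $2^A$. These vectors are linearly independent. The orthogonal projection $\Pi$ onto their span is a real symmetric matrix supported on $\cR\dn\times\cR\dn$, and its squared entries sum to $|\cR|$. Let $Z_\theta$ be the diagonal matrix with entries $e^{\mathrm i\theta|S|}$. Then
\[\langle Z_\theta v_A,\chi_W\rangle=2^{-N/2}(1+e^{\mathrm i\theta})^{|A\cap W|}(1-e^{\mathrm i\theta})^{|A\setminus W|}.\]
Taking $\theta=0$ shows that $Pv_A=v_A$. Also, $|A\cap W|\ge t$ for $W\in\cR\up$, so $PZ_\theta v_A=O(|\theta-\pi|^t)$ as $\theta\to\pi$. Hence the squared Frobenius norm $\phi(\theta):=\|PZ_\theta\Pi\|^2$ satisfies $\phi(0)=|\cR|$ and has a zero of order at least $2t$ at $\pi$. We have $\phi(\theta)=\mathrm{tr}(\Pi Z_\theta^*PZ_\theta)=\sum_d\phi_de^{\mathrm id\theta}$, where
\[\phi_d=\phi_{-d}=\sum_{S,S'\in\cR\dn,\ |S|-|S'|=d}\Pi(S,S')h(S\triangle S').\]
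Differentiating at $\pi$ gives $\sum_d(-1)^dQ(d)\phi_d=0$ for each polynomial $Q$ of degree less than $2t$. Take
\[Q(x):=(-1)^{t-1}\sum_{j=0}^{2t-2}\binom{x+t-1}{j}(-2)^j.\]
Then $Q(d)=(-1)^d$ for the $2t-1$ integers $d$ with $|d|<t$, so $Q$ is even. For $d\ge t$, $|Q(d)|\le3^{d+t-1}\le9^d/3$. Therefore,
\[|\cR|=\sum_d\big(1-(-1)^dQ(d)\big)\phi_d\le\sum_{d\ge t}9^d|\phi_d|,\]
and so $|\cR|\le18^d|\phi_d|$ for some $d\ge t$.

Let $\Delta:=\max_{|T|=d}|\cR\dn\st T|$. Fix $U$, and consider the pairs $(S,S')$ in the sum for $\phi_d$ with $S\triangle S'=U$. Each is determined by $S$ and has $|S\cap U|=u:=(|U|+d)/2\ge d$. Counting the $d$-subsets of $S\cap U$ shows that there are at most
\[\Delta\binom{|U|}{d}\Big/\binom ud=\Delta\prod_{j=0}^{d-1}\frac{|U|-j}{u-j}\le2^d\Delta\]
such pairs. By the Cauchy--Schwarz inequality, $\phi_d^2\le|\cR|\,\alpha(\cR)\,2^d\Delta$. As $2\cdot18^2=648$, the result follows.\epf

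In the rest of this section, $m\ge\max\{t+1,20\}$. We call $S$ a \emph{$(\xi,\ell)$-kernel} of a family $\cA$ if there is a random pair $(A,W)$ such that $A\in\cA\st S$, $W$ is $(4/m)$-random, and
\[\Pr(x\in A)\le\xi\ \mbox{ for all }x\notin S,\qquad\E|A\setminus(S\cup W)|\le\ell.\]
Such a set $S$ lies in a member of $\cA$, and is a $(\xi,\ell)$-kernel of each family containing $\cA$.

\begin{lemma}\label{pair}
If $S$ and $S'$ are $(\xi,\ell)$-kernels of cross-$t$-intersecting families $\cA$ and $\cA'$, respectively, then
\[t\le|S\cap S'|+\xi|S\triangle S'|+(\xi+15/m)\ell.\]
\end{lemma}
\pf Let $(A,W)$ and $(A',W')$ be the random pairs. Couple $W$ and $W'$ so that they are disjoint, treating different elements independently. Then sample $A$ given $W$ and $A'$ given $W'$ independently. Let $\rho:=4/(m-4)\le5/m$. The operator $f\mapsto\E(f(W')\mid W)$ is a tensor power of a self-adjoint operator with eigenvalues $1$ and $-\rho$. Thus, for $[0,1]$-valued $f$ and $f'$,
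\[\E f(W)f'(W')\le\E f\,\E f'+\rho\sqrt{\E f\,\E f'}.\]
For $x\notin S\cup S'$, let $p_x:=\Pr(x\in A\setminus W)$ and $p'_x:=\Pr(x\in A'\setminus W')$. Separating the cases $x\in W'$, $x\in W$ and $x\notin W\cup W'$, we get
\[\Pr(x\in A\cap A')\le\rho p_x+\rho p'_x+\big(p_xp'_x+\rho\sqrt{p_xp'_x}\big).\]
These bounds sum to at most $(\xi+3\rho)\ell$. Each $x\in S\triangle S'$ lies in $A\cap A'$ with probability at most $\xi$. Since $\E|A\cap A'|\ge t$, we are done.\epf

A \emph{core} is a family $\cC$ of the form $\{T\}$ with $|T|=t$, or $\binom{Y}{t+1}$ with $|Y|=t+2$. A \emph{frame} of $\cC$ is $\cC$ itself in the first case, and any three members of $\cC$ in the second. A set that misses two elements of $Y$ $t$-intersects at most two members of $\binom Y{t+1}$. Hence
\begin{equation}\label{frame}
\mbox{a set that $t$-intersects all members of a frame of $\cC$ belongs to $\cC\up$.}
\end{equation}

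The next lemma comes from the peeling procedure of \cite{KZ}, with the estimate for the layers given in \cite{KupPerm}. We include the proof.

\begin{lemma}\label{peel}
Let $\cK$ be a non-empty $t$-intersecting family of sets of size at most $t+u$, where $2\le u+1\le10^{-5}m$. There are a core $\cC$ and a family $\cW$ of sets of size at least $t$ such that $\cK\subseteq\cC\up\cup\cW\up$ and $\sum_{S\in\cW}m^{t-|S|}\le0.73$.
\end{lemma}
\pf Start with $\cK$, and do the following for $j=u,u-1,\dots,2$. Replace members by proper subsets for as long as this can be done with the family remaining $t$-intersecting. Call the result $\cK_j$, and then remove $\cW_j:=\cK_j^{(t+j)}$. Let $\cW:=\bigcup_j\cW_j$.

The sets left at the end have size at most $t+1$. If they have no common $t$-subset, then they have size $t+1$ and include distinct $S,S',S''$ with $S\cap S'\not\subseteq S''$. These three form a frame of $\binom{S\cup S'}{t+1}$. By (\ref{frame}), in either case the sets left lie in $\cC\up$ for some core $\cC$.

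Suppose that $|X|\ge t$ and $X$ is a proper subset of a member of $\cW_j$. Then $|X\cap S|<t$ for some $S\in\cK_j$. Any $|S|-t+1\le j+1$ elements of $S\setminus X$ form a set meeting all members of $\cW_j$. By downward induction on $|X|$, we obtain $|\cW_j\st X|\le(j+1)^{t+j-|X|}$ whenever $t\le|X|\le t+j$.

If $\cW_j\ne\emptyset$, then, as its members cannot be shrunk, there are $S,S'\in\cK_j$ with $|S\cap S'|=t$. A member of $\cW_j$ that misses exactly $i$ elements of $S\cap S'$ contains $i$ elements of each of $S\setminus S'$ and $S'\setminus S$. Thus, with $\varepsilon:=10^{-5}$,
\[m^{-j}|\cW_j|\le m^{-j}\sum_{i=0}^j\binom ti\binom ji^2(j+1)^{j-i}\le\frac1{j!}+\sum_{i<j}\frac{4^i}{i!}(4\varepsilon)^{j-i}.\]
The sum over $j\ge2$ is at most $e-2+4\varepsilon e^4/(1-4\varepsilon)<0.73$.\epf

\section{Results on hereditary families}\label{sec4}

Let $\cH$ be hereditary and $n:=\mu(\cH)$. A member of $\cH^{(j)}$ can be extended by one element in at least $n-j$ ways. For $|T|\le j<n$ and $x\notin T$, double counting gives (cf.\ \cite{Borg,Kup})
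\begin{align}
|\cH^{(j)}\st T|&\le\frac{j+1-|T|}{n-j}\,|\cH^{(j+1)}\st T|,\label{lym1}\\
|\cH^{(j)}\st{T\cup\{x\}}|&\le\frac{j-|T|}{n-|T|}\,|\cH^{(j)}\st T|.\label{lym2}
\end{align}
For (\ref{lym2}), note that $x$ can be exchanged for a new element in at least $n-j$ ways, and each resulting set arises at most $j-|T|$ times.

In the rest of this section, we assume that
\[1\le t<r,\qquad m\ge t+1,\qquad n\ge m(r-t+1),\]
and that the integer $m$ exceeds a sufficiently large absolute constant. Asymptotic notation refers to $m\to\infty$ and is uniform in everything else. We set $K:=(m-2)/2$ and $\gamma:=10^{-130}$. Our assumptions give
\[n-r\ge(m-1)(r-t)\quad\mbox{and}\quad r/n\le\min\{1/2,\,t/m\}.\]
A \emph{union of levels} means $\bigcup_{s\in I}\cH^{(s)}$ with $\emptyset\ne I\subseteq[t,r]$. Throughout, $\cF$ is a union of levels, $\cH^{(s)}$ is its highest level, and $L:=L(\cF)$.

\begin{lemma}\label{count}
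(a) If $|T|\ge t$, then $|\cF\st T|\le m^{t-|T|}L$.\\
(b) If $|T|\ge t$, then $|\cF\dn\st T|\le\sum_{j\le s}K^{s-j}|\cH^{(j)}\st T|\le2|\cF\st T|$.\\
(c) $L(\cH^{(j)})\le\binom jt\binom nt^{-1}|\cH^{(j)}|$ for $j\in[t,r]$, and $L\le|\cF|/2$.\\
(d) $\sum_{j=t}^r|\cH^{(j)}|\le3|\cH^{(r)}|$ and $|\cH^{(\le r)}|\le2m|\cH^{(r)}|$.
\end{lemma}
\pf Parts (a) and (c) follow by iterating (\ref{lym2}), in which the factor is at most $1/m$ if $t\le|T|\le j\le r$. For (b), the factor in (\ref{lym1}) is at most $1/(m-1)$ if $t\le|T|\le j<r$. For $T=\emptyset$ and $j<r$, that factor is at most $r/(n-r)\le1$, which gives (d) if $r=t+1$. If $r\ge t+2$, then $r/n\le1/3+1/m\le2/5$, so the factor is at most $2/3$ and (d) follows again.\epf

\begin{lemma}\label{core}
For each core $\cC$, we have $|\cF\cap\cC\up|\le L$. If $\cC=\binom Y{t+1}$, then equality holds only if $\cF=\cH^{(r)}$ and $n=(t+1)(r-t+1)$.
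\end{lemma}
\pf We may assume that $\cC=\binom Y{t+1}$ and that $\cH$ contains a member of $\cC$. We compare $|\cH^{(j)}\cap\cC\up|$ with the average of $|\cH^{(j)}\st T|$ over $T\in\binom Yt$. For $j=t$, the former is zero and the latter is positive. For $t<j\le r$, let $a_i$ count the members of $\cH^{(j)}$ that miss exactly $i$ elements of $Y$. Then $a_1>0$. Exchanging an element of $Y$ for one outside $Y$ gives $(t+1)(n-j-1)a_1\le2(j-t)a_2$. Hence the average is
\[a_0+\frac{2a_1}{t+2}+\frac{2a_2}{(t+1)(t+2)}\ge a_0+\Big(2+\frac{n-j-1}{j-t}\Big)\frac{a_1}{t+2}\ge a_0+a_1.\]
The last inequality is strict unless $n=(t+1)(j-t+1)$, which forces $j=r$. Now sum over the levels of $\cF$.\epf

We next construct kernels. The last step of the following proof is a sequential coupling of the kind introduced by Marton \cite{Marton}.

\begin{lemma}\label{exist}
Let $\cR\subseteq\cF$, $|T|\ge t$, $\lambda>1$ and $|\cR\dn\st T|\ge2e^{-\ell}|\cF\st T|>0$. Then $\cR$ has a $(4\lambda/m,2\ell)$-kernel $S\supseteq T$ with $|S\setminus T|\le\ell/\ln\lambda$.
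\end{lemma}
\pf Let $q:=2/m$, so that $(1-q)/q=K$, and let $X$ be $q$-random. Define
\[d(X,S):=\min_{A\in\cR\st S}|A\setminus(S\cup X)|,\qquad\Phi(S):=\E K^{-d(X,S)},\]
where $\min\emptyset=\infty$. Conditioned on the decreasing event $X\cup T\in\cH^{(\le s)}$, the set $X\cup T$ equals each $B\in\cH^{(\le s)}\st T$ with probability proportional to $K^{s-|B|}$. If $B\in\cR\dn$, then $d(X,T)\le s-|B|$. By Harris's inequality and Lemma~\ref{count}(b), $\Phi(T)\ge|\cR\dn\st T|/(2|\cF\st T|)\ge e^{-\ell}$.

Choose $S\supseteq T$ to maximize $\lambda^{-|S|}\Phi(S)$. Then $1\ge\Phi(S)\ge\lambda^{|S\setminus T|}e^{-\ell}$, which bounds $|S\setminus T|$. Let $U$ be a random set whose law has density $K^{-d(\cdot,S)}/\Phi(S)\le e^\ell$ relative to the law of $X$. Let $A=A(U)\in\cR\st S$ attain $d(U,S)$. By Jensen's inequality, $K^{\E d(U,S)}\le\E K^{d(U,S)}\le e^\ell$, so $\E|A\setminus(S\cup U)|\le\ell$.

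Let $x\notin S$ and $S':=S\cup\{x\}$. If $x\in A$, then $d(U,S')\le d(U,S)$, and if also $x\notin U$, then $d(U,S')\le d(U,S)-1$. Since $d(X,S')$ does not depend on whether $x\in X$,
\[\Pr(x\in A)\le\Big(q+\frac{1-q}K\Big)\frac{\Phi(S')}{\Phi(S)}\le2q\lambda=\frac{4\lambda}m.\]

It remains to couple $U$ with a $2q$-random set $W$ so that $\E|U\setminus W|\le\ell$. Order $V$, and let $p_x$ be the conditional probability that $x\in U$ given the earlier elements of $U$. Take independent uniform real numbers $u_x$ between $0$ and $1$. Put $x$ in $U$ if $u_x<p_x$, and in $W$ if $u_x<2q$. The variational inequality for the binary relative entropy gives $D(p\|q)\ge p-\ln(1+(e-1)q)\ge p-2q$. Hence
\[\E|U\setminus W|=\sum_x\E\max\{p_x-2q,0\}\le\sum_x\E D(p_x\|q).\]
By the chain rule, the last sum is the relative entropy of $U$ with respect to $X$, which is at most $\ell$.\epf

Let $\xi_0:=(\ln\ln m)/m$ and $\ell_0:=m/\sqrt{\ln m}$. From now on, a \emph{kernel} means a $(\xi_0,\ell_0)$-kernel of size at most $t+\ell_0$. Part (c) below is proved by approximating twice, as in the iterative spread approximation of \cite{FK,KKLS}.

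\begin{lemma}\label{kernel}
(a) Kernels of two cross-$t$-intersecting families $t$-intersect.\\
(b) If $\cR\subseteq\cF$, $|T|\in\{t,t+1\}$ and $|\cR\st T|\ge\frac\gamma2|\cF\st T|>0$, then $T$ is a kernel of $\cR$.\\
(c) If $\cA$ is $t$-intersecting, then fewer than $2L/m$ members of $\cA\cap\cF$ contain no kernel of $\cA$.
\end{lemma}
\pf (a) If the kernels $S$ and $S'$ share $t-\delta$ elements, then $|S\triangle S'|\le2\delta+2\ell_0$. Lemma~\ref{pair} gives $\delta\le2\xi_0\delta+o(1)$, so $\delta<1$.

(b) Apply Lemma~\ref{exist} with $e^\ell=4/\gamma$ and $\lambda=5/\gamma$.

(c) It suffices to find a kernel of any $t$-intersecting $\cR\subseteq\cF$ with $|\cR|\ge2L/m$. We first prove a claim.

\emph{Let $\cR'\subseteq\cR$, $v\in[t]$, $b\ge1$ and $2\le\lambda\le m$. If $|\cR'\st Q|\ge e^{-b}L$ for a $(t-v)$-set $Q$, then $\cR'$ has a $(4\lambda/m,O(b+v))$-kernel of size at most $t+O((b+v)/\ln\lambda)$.}

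Indeed, apply Lemma~\ref{spectral} to the $v$-intersecting family $\{A\setminus Q\colon A\in\cR'\st Q\}$. Together with Lemma~\ref{count}(a), it gives $j\ge0$ and a $(t+j)$-set $T\supseteq Q$ with
\[|(\cR')\dn\st T|\ge648^{-v-j}e^{-b}L\ge(m/648)^j\,648^{-v}e^{-b}|\cF\st T|.\]
The left side is positive and at most $2|\cF\st T|$. Hence $j=O((b+v)/\ln m)$, and Lemma~\ref{exist} applies with $\ell=O(b+v)$. This proves the claim.

Take $Q=\emptyset$, $b=\ln m$ and $\lambda=\sqrt m$. Each subfamily of $\cR$ with at least $L/m$ members then has a $(4/\sqrt m,O(m))$-kernel of size at most $t+O(m/\ln m)$. By Lemma~\ref{pair}, any two such sets share at least $t-c\sqrt m$ elements, where $c>0$ is absolute. Fix one of them, $S$. Fewer than $L/m$ members $A$ of $\cR$ have $|A\cap S|<t-c\sqrt m$, since otherwise one of these members would contain another such set.

Let $v:=\min\{t,\lceil c\sqrt m\rceil\}$. At least $L/m$ members of $\cR$ contain a $(t-v)$-subset of $S$. As $|S|\le2m$ and $|S|-(t-v)=O(m/\ln m)$, there are $\exp(O(m\ln\ln m/\ln m))$ such subsets. So the claim applies to one of them with $b+v=o(\ell_0)$. Taking $\lambda=2$ yields a kernel.\epf

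\begin{lemma}\label{stab}
Let $\cA$ be $t$-intersecting with $|\cA\cap\cF|\ge0.9L$. Then there is a core $\cC$ such that $|(\cA\cap\cF')\setminus\cC\up|\le2L(\cF')/m$ for every union of levels $\cF'$.
\end{lemma}
\pf By Lemma~\ref{kernel}, the family of kernels of $\cA$ is non-empty and $t$-intersecting. Let $\cC$ and $\cW$ be given by Lemma~\ref{peel}. By Lemma~\ref{count}(a), $|\cF\cap\cW\up|\le0.73L$. So Lemma~\ref{kernel}(c) gives $|\cA\cap\cF\cap\cC\up|\ge0.1L$.

We claim that some frame of $\cC$ consists of kernels. If $\cC=\{T\}$, this follows from Lemma~\ref{kernel}(b). If $\cC=\binom Y{t+1}$ contained at most two kernels, then Lemmas~\ref{count}(a) and~\ref{kernel}(b) would give $|\cA\cap\cF\cap\cC\up|\le2L/m+(t+2)\gamma L/(2m)<0.1L$.

By Lemma~\ref{kernel}(a) and (\ref{frame}), every kernel of $\cA$ is therefore in $\cC\up$. Now apply Lemma~\ref{kernel}(c) to $\cF'$.\epf

The last lemma will turn this approximate description into an exact one.

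\begin{lemma}\label{local}
Let $\cG\subseteq\cF$ and $\cB\subseteq\cH^{(\le r)}$ be cross-$t$-intersecting, and let $0\le\eta<1$.\\
(a) If $|T|\ge t$, $|\cG\st T|\ge(1-\eta)|\cF\st T|>0$, and no member of $\cB$ $t$-intersects $T$, then $\alpha(\cB)\le\eta^{m/10}$.\\
(b) If $|\cG|\ge(1-\eta)|\cF|$ and $\eta\le1-\gamma$, then $\alpha(\cB)\le4\gamma^{-1}\eta^{m/20}$ and $\cB$ has no kernel.
\end{lemma}
\pf (a) For each $B\in\cB$, choose $B'\subseteq B\setminus T$ of size $|B|-t+1$. Call a set \emph{bad} if it is disjoint from some $B'$. No member of $\cG$ is bad. Let $b_j$ count the bad members of $\cH^{(j)}\st T$. For $j<s$, each of them has at least $n-j-(r-t+1)\ge(m-2)(r-t)$ bad extensions in $\cH^{(j+1)}$, and each extension arises at most $r-t$ times. So $b_{j+1}\ge2Kb_j$, and
\[\sum_{j\le s}K^{s-j}b_j\le2b_s\le2\eta|\cF\st T|.\]
The corresponding sum for the sets that are not bad is at least $(1-\eta)|\cF\st T|$.

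Let $X$ be $(2/m)$-random. Being bad is a decreasing property, and $X$ is bad exactly when $X\cup T$ is. Conditioning on $X\cup T\in\cH^{(\le s)}$ as in Lemma~\ref{exist}, we see from Harris's inequality that $X$ is bad with probability at most $2\eta/(1+\eta)\le\sqrt\eta$. A $\frac12$-random set can be coupled to contain $\lfloor m/4\rfloor$ independent copies of $X$, so it is bad with probability at most $\eta^{m/10}$. Finally, the complement of each member of $\cB\up$ is bad.

(b) Choose a level $\cH^{(j)}$ of $\cF$ with $|\cG^{(j)}|\ge(1-\eta)|\cH^{(j)}|$. Let $T$ be a uniformly random $t$-subset of a uniformly random member of $\cH^{(j)}$. The ratio $|\cG^{(j)}\st T|/|\cH^{(j)}\st T|$ has mean at least $1-\eta$. Call $T$ \emph{good} if this ratio is at least $1-\sqrt\eta$. By Markov's inequality, $T$ is good with probability at least $1-\sqrt\eta\ge\gamma/2$. For any set $B$ with $|B|\le r$, Lemma~\ref{count}(c) gives
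\[\Pr(T\subseteq B)\le\binom rt\Big/\binom nt\le\min\{1/2,\,t/m\}^t\le1/m.\]
Hence, with probability at least $\gamma/4$, $T$ is good and $T\not\subseteq B$.

Good sets are kernels of $\cG$ by Lemma~\ref{kernel}(b). By Lemma~\ref{kernel}(a), a kernel of $\cB$ would contain all of them, which we have just excluded. Next, let $\cB_T:=\cB\setminus\cB\st T$ if $T$ is good, and $\cB_T:=\emptyset$ otherwise. Each member of $\cB\up$ lies in $\cB_T\up$ with probability at least $\gamma/4$. By (a), applied to $\cH^{(j)}$, we get $\frac\gamma4\alpha(\cB)\le\E\,\alpha(\cB_T)\le\eta^{m/20}$.\epf

\section{Proof of Theorem~\ref{main}}

Let $C$ be a sufficiently large integer and $m:=\max\{t+1,C\}$. We may assume that $r\in I_i$ for some $i$: decreasing $r$ preserves the hypothesis and rules out (iii). If $r=t$ and at least two of the families are non-empty, then all the non-empty ones equal the same family $\{T\}$, so the result is clear for $r=t$. Let $r>t$, so that Section~\ref{sec4} applies.

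Put $L_i:=L(\cF_i)$, $M:=\max_i|\cF_i|$ and $\Sigma:=\max\{\sum_iL_i,M\}$. Assume that $\sum_i|\cA_i|\ge\Sigma$. We show that equality holds, together with one of (i)--(iii).

We split the sets in a way similar to \cite{BorgShort}. Let $\cU:=\bigcup_i\cA_i$, and let $\cA^*$ consist of the sets that belong to $\cA_i$ for at least two values of $i$. Then $\cA^*$ and $\cU$ are cross-$t$-intersecting, $\cA^*$ is $t$-intersecting, and
\begin{equation}\label{split}
\Sigma\le\sum_i|\cA_i|\le|\cU|+\sum_i|\cA_i\cap\cA^*|.
\end{equation}

Let $\cB\subseteq\cU$. By Harris's inequality and Lemma~\ref{count}(d),
\begin{equation}\label{small1}
|\cB|\le\alpha(\cB)|\cH^{(\le r)}|\le2m\,\alpha(\cB)M.
\end{equation}
Since $m\ge648$, Lemmas~\ref{spectral} and~\ref{count}(a),(b) give $|\cB\cap\cA^*\cap\cF_i|\le2\cdot648^t\alpha(\cB)L_i$. Adding these bounds to (\ref{small1}), we obtain
\begin{equation}\label{small2}
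\sum_i|\cA_i\cap\cB|\le648^m\alpha(\cB)\Sigma.
\end{equation}

\emph{Case 1: $|\cU|<3\gamma M$.} By (\ref{split}), $\sum_i|\cA_i\cap\cA^*|\ge(1-3\gamma)\Sigma$. So $|\cA^*\cap\cF_i|\ge0.9L_i$ for some $i$, and Lemma~\ref{stab} gives a core $\cC$ with
\[\sum_i|\cA_i\cap\cC\up|\ge(1-3\gamma-2/m)\Sigma\ge(1-4\gamma)\Sigma.\]
Write $|\cA_i\cap\cC\up|=(1-\eta_i)L_i$. By Lemma~\ref{core}, $\eta_i\ge0$. Relabel so that $\eta_1\le\dots\le\eta_k$, and let $\eta:=\eta_2$. Since $L_1\le\Sigma/2$ by Lemma~\ref{count}(c),
\begin{equation}\label{inside}
\sum_i|\cA_i\cap\cC\up|\le L_1+(1-\eta)(\Sigma-L_1)\le(1-\eta/2)\Sigma.
\end{equation}
In particular, $\eta\le8\gamma$.

Let $i\in\{1,2\}$. Call $T\in\cC$ \emph{$i$-full} if $|\cA_i\st T|\ge(1-8\sqrt\eta)|\cF_i\st T|>0$. We claim that $\cC$ has a frame of $i$-full sets. This is clear if $\cC=\{T\}$, so let $\cC=\binom Y{t+1}$ and $\cN:=(\cF_i\cap\cC\up)\setminus\cA_i$. Then $|\cN|\le\eta L_i$ and $|\cN\st Y|\le\min\{\eta,m^{-2}\}L_i\le\sqrt\eta L_i/m$. Hence
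\[\sum_{T\in\cC}|\cN\st T|=|\cN|+(t+1)|\cN\st Y|\le2\sqrt\eta L_i.\]
Thus, the sets $T$ that are not $i$-full contribute at most $L_i/4$ to $\sum_{T\in\cC}|\cF_i\st T|$. This sum is at least $(1-\eta)L_i$, and each term is at most $L_i/m$. The claim follows.

Let $\cB:=\cU\setminus\cC\up$. For each $B\in\cB$, there is an $i\in\{1,2\}$ such that $B$ $t$-intersects all members of $\cA_i$. By (\ref{frame}), $B$ fails to $t$-intersect some member of the frame of $i$-full sets. So $\cB$ is a union of at most six families to which Lemma~\ref{local}(a) applies. By (\ref{small2}),
\[\sum_i|\cA_i\cap\cB|\le6\cdot648^m(8\sqrt\eta)^{m/10}\Sigma\le6\,(0.9)^m\eta^{m/40}\Sigma\le\eta\Sigma/4,\]
where we used $\eta^{1/40}\le10^{-3}$. With (\ref{inside}), this gives $\Sigma\le\sum_i|\cA_i|\le(1-\eta/4)\Sigma$. Therefore, $\eta=0$, $\cB=\emptyset$, and
\[\Sigma\le\sum_i|\cA_i|\le\sum_i|\cF_i\cap\cC\up|\le\sum_iL_i\le\Sigma.\]
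So, for each $i$, $\cA_i=\cF_i\cap\cC\up$ and $|\cA_i|=L_i$. By Lemma~\ref{core}, (i) or (iii) holds.\medskip

\emph{Case 2: $|\cU|\ge3\gamma M$.} Let $\cF:=\bigcup_{s=t}^r\cH^{(s)}$. By Lemma~\ref{count}(d), $|\cF|\le3M$, so $|\cU|\ge\gamma|\cF|$. By Lemma~\ref{local}(b), $\cA^*$ has no kernel. Lemma~\ref{kernel}(c) gives $|\cA^*\cap\cF_i|\le2L_i/m$ for all $i$, and (\ref{split}) then gives $|\cU|\ge(1-2/m)\Sigma$.

Let $J\subseteq[k]$ be minimal such that $\cG:=\bigcup_{i\in J}\cA_i$ has at least $\Sigma/3$ members, and let $\cB:=\bigcup_{i\notin J}\cA_i$. As $|\cG|\ge|\cF|/9$, Lemma~\ref{local}(b) and (\ref{small1}) give
\[|\cB|\le8m\gamma^{-1}(8/9)^{m/20}M\le\Sigma/m.\]
Thus, $|\cG|\ge(1-3/m)\Sigma>2\Sigma/3$. By minimality, $J$ has a single element $j$.

Write $|\cA_j|=(1-\eta)\Sigma$. Then $0\le\eta\le3/m$ and $|\cA_j|\ge(1-\eta)|\cF_j|$. By Lemma~\ref{local}(b) and (\ref{small2}),
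\[\sum_{i\ne j}|\cA_i|\le648^m\cdot4\gamma^{-1}\eta^{m/20}\Sigma\le\eta\Sigma/2.\]
Hence $\Sigma\le\sum_i|\cA_i|\le(1-\eta/2)\Sigma$. So $\eta=0$, equality holds, and we have (ii).\epf

\section{Proof of Theorem~\ref{one}}

Let $\cS_x$ be the family of all sets containing $x$. We use Kleitman's conjecture, proved in \cite{CLL} (see also \cite[Theorem~2]{EFF}): for each intersecting family $\cI$, there is a random element $x$ such that $|\cI\cap\mathcal D|\le\E|\cS_x\cap\mathcal D|$ for every hereditary $\mathcal D$. A non-negative weight function $w$ that is non-increasing under inclusion is a non-negative combination of indicators of hereditary families. For every such $w$, we therefore have
\begin{equation}\label{kleitman}
\E\,w(\cI\setminus\cS_x)\le\E\,w(\cS_x\setminus\cI).
\end{equation}
Let $n:=\mu(\cH)$. We may assume that $r\in I$.

(i) Extend a largest intersecting subfamily of $\cF$ to a maximal intersecting subfamily $\cA$ of $\cH^{(\le r)}$. Let $\cI:=\cA\up$, and set
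\[g_j:=\E|\cH^{(j)}\cap(\cI\setminus\cS_x)|,\qquad b_j:=\E|\cH^{(j)}\cap(\cS_x\setminus\cI)|.\]
Counting extensions that avoid $x$ gives $(j+1)g_{j+1}\ge(n-j-1)g_j$. For $j<r$, a set counted by $b_j$ is disjoint from some member of $\cA$, by maximality. Counting extensions that remain disjoint from this member gives $jb_{j+1}\ge(n-j-r)b_j$, so $b_j\le\frac{r-1}{n-2r+1}b_{j+1}$.

For $s\in I$, apply (\ref{kleitman}) to the indicator of the hereditary family $\cH^{(\le s)}\cup(\cI\cap\cH^{(s+1)})$. This yields
\[\frac n{r+1}\,g_s\le g_s+g_{s+1}\le\sum_{j\le s}b_j\le\frac{n-2r+1}{n-3r+2}\,b_s.\]
Since $n\ge(2+\sqrt2)r$,
\[n(n-3r+2)-(r+1)(n-2r+1)=(n^2-4rn+2r^2)+(n+r-1)>0.\]
So $g_s\le b_s$, with equality only if both vanish. Now $|\cA\cap\cF|=\E|\cF\cap\cS_x|+\sum_{s\in I}(g_s-b_s)$, and $|\cA\cap\cF|\ge L(\cF)$ by the choice of $\cA$. Hence $g_s=b_s=0$ for all $s\in I$, and $\cA\cap\cF$ is a star of $\cF$.

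(ii) Let $\cA^*$ consist of the sets that belong to at least two of the families. We may assume that $\cA^*\ne\emptyset$. Let $\cU$ consist of the members of $\cH^{(\le r)}$ that meet all members of $\cA^*$, and let $\cA$ consist of those that meet all members of $\cU$. Then $\cA^*\subseteq\cA\subseteq\cU$, and $\cA_i\subseteq\cU$ for all $i$. Take a new element $z$, and let $\cI:=\cA\cup\{U\cup\{z\}\colon U\in\cU\}$. This family is intersecting.

Let $p:=L(\cF)/|\cF|$. By (\ref{lym2}), $p\le2/9$. Define weights $w'$ and $w$ as follows, all other values being zero:
\[\begin{array}{lll}
w'(A)=1-p,&w'(A\cup\{z\})=p&\mbox{for }A\in\cF;\\
w(A)=1-p,&w(A\cup\{z\})=p&\mbox{for }A\in\cH^{(\le r-1)}\cup\cA;\\
w(A)=p,&w(A\cup\{z\})=p&\mbox{for }A\in\cU^{(r)}\setminus\cA.
\end{array}\]
Then $w$ is non-increasing, $w\ge w'$ on $\cI$, and $w'(\cS_x)\le L(\cF)$ for all $x$, including $z$.

We check that $w(\cS_x\setminus\cI)\le w'(\cS_x\setminus\cI)$ for all $x$. Let $\cN$ be one of the families $\cH^{(\le r)}\setminus\cU$, $(\cH^{(\le r)}\cap\cS_x)\setminus\cU$ and $(\cH^{(\le r)}\cap\cS_x)\setminus\cA$. Counting extensions as in (i) gives $|\cN^{(j+1)}|\ge\frac52|\cN^{(j)}|$ for $j<r$, so $|\cN^{(\le r-1)}|\le\frac23|\cN^{(r)}|$. The first two choices of $\cN$ give the required inequality for the sets containing $z$. The third gives it for the other sets, as $\frac23(1-p)+p\le1-p$.

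Thus, (\ref{kleitman}) holds for $w'$ too, and hence $w'(\cI)\le L(\cF)$. With $a:=|\cA\cap\cF|$ and $b:=|(\cU\setminus\cA)\cap\cF|$, this says that $a/L(\cF)+b/|\cF|\le1$. Therefore, $\sum_i|\cA_i|\le ka+b\le\max\{kL(\cF),|\cF|\}$.\epf

\section{Proof of Theorem~\ref{two}}

We couple two Markov chains, in the spirit of Holley's proof of the FKG inequality \cite{Holley}.

A \emph{move} $(a,c)$ of $A\in\cH^{(r)}$ replaces $a\in A$ by $c\notin A$, provided that the resulting set is in $\cH$. Moves of $B\in\cG^{(s)}$ are defined in the same way. Let $\mathcal X\subseteq\cH^{(r)}$ and $\mathcal Y\subseteq\cG^{(s)}$ be connected components under moves. By averaging over components, it suffices for the inequality to show that
\begin{equation}\label{comp}
\frac{|\cA\cap\mathcal X|}{|\mathcal X|}+\frac{|\cB\cap\mathcal Y|}{|\mathcal Y|}\le1.
\end{equation}

A \emph{state} is a pair $(A,B)\in\mathcal X\times\mathcal Y$ with $|A\cap B|<t$. States exist. Indeed, if $|A\cap B|\ge t$, then a base containing $A$ has at least $s-t+1>|B\setminus A|$ elements outside $A$, so some move of $A$ decreases $|A\cap B|$.

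At a state $(A,B)$, call a move \emph{blocked} if performing it alone does not give a state. A move $(a,c)$ of $A$ is blocked exactly when $|A\cap B|=t-1$, $a\in A\setminus B$ and $c\in B\setminus A$. We pair each blocked move with a move of the other set. First, if $(a,c)$ is a blocked move of $A$ and $(c,a)$ is a move of $B$, then we pair these two. Next, suppose that $|A\cap B|=t-1$, fix $c\in B\setminus A$, and let $Q$ be the set of all $d$ such that $(c,d)$ is a move of $B$. Then $Q\cap B=\emptyset$ and $|Q|\ge n-s\ge r-t+1=|A\setminus B|$, so
\begin{equation}\label{room}
|Q\setminus A|\ge|(A\setminus B)\setminus Q|.
\end{equation}
We can therefore pair the remaining blocked moves $(a,c)$ of $A$ with distinct moves $(c,d)$ of $B$ having $d\notin A$; the latter are not blocked. We treat the remaining blocked moves of $B$ symmetrically. No move is used twice, and performing both moves of a pair leaves $A\cap B$ unchanged.

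Fix a small $\varepsilon>0$, and define a Markov chain on the states as follows. Choose a pairing as above uniformly at random. Then perform one pair or one unpaired move, each with probability $\varepsilon$, and do nothing with the remaining probability. Each move of $A$ is performed with probability $\varepsilon$, whatever $B$ is. So the first coordinate is an irreducible Markov chain on $\mathcal X$ with a symmetric transition matrix, and likewise for the second. Hence a stationary distribution $\pi$ of our chain has uniform marginals. No state has both $A\in\cA$ and $B\in\cB$, and (\ref{comp}) follows.

Now suppose that $n>r+s-t+1$ and that equality holds in the theorem. Then equality holds in (\ref{comp}) for all $\mathcal X$ and $\mathcal Y$. So each state in the support of $\pi$ satisfies exactly one of $A\in\cA$ and $B\in\cB$. Also, (\ref{room}) and its symmetric counterpart are strict. Thus, each move that is not blocked is unpaired with positive probability, and the support of $\pi$ is closed under such moves.

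Let $A\in\mathcal X$, let $A'$ arise from $A$ by a move $(a,c)$, and take a state $(A,B)$ in the support. If $(a,c)$ is blocked, then we unblock it by first performing a move $(c,d)$ of $B$ with $d\in Q\setminus A$. We may thus assume that $(A',B)$ is also in the support. Hence $A\in\cA$ if and only if $A'\in\cA$. So the first term of (\ref{comp}) is $0$ or $1$, and, by equality in (\ref{comp}), it does not depend on $\mathcal X$. Therefore, either $\cA=\emptyset$, or $\cA=\cH^{(r)}$ and $\cB=\emptyset$.\epf

\end{document}
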